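\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\PP}{\mathcal{P}}

\begin{document}

\title[Dual surjunctivity and the Garden of Eden theorem]{On dual surjunctivity over arbitrary groups and the Garden of Eden theorem for symbolic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an algebraic variety over an uncountable algebraically closed field and let $\tau\colon X^G\to X^G$ be an algebraic cellular automaton. The dual Gottschalk conjecture is now known to fail for finite alphabets. We prove that its algebraic form holds over \emph{every} group $G$ when $X$ is irreducible and either the characteristic is zero or $X$ is smooth and projective: if $\tau$ is post-surjective, then it is weakly pre-injective. Over sofic groups, no hypothesis on $X$ is needed. We also answer both halves of Gromov's Garden of Eden question for quadratic automata on affine space, and for triangular towers of them, in characteristic other than $2$. Over any amenable group, such an automaton is pre-injective if and only if it is a surjective submersion.
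\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a group and let $A$ be a set. The group acts on the set $A^G$ of \emph{configurations} by $(gx)(h)=x(g^{-1}h)$. A \emph{cellular automaton} is a map $\tau\colon A^G\to A^G$ of the form
\[
\tau(x)(g)=\mu\big((x(gm))_{m\in M}\big),
\]
where the \emph{memory set} $M\subset G$ is finite and $\mu\colon A^M\to A$. Configurations that differ in only finitely many places are \emph{asymptotic}. One calls $\tau$ \emph{pre-injective} if it is injective on each asymptotic class, and \emph{post-surjective} if it maps each asymptotic class onto an asymptotic class.

Let $X$ be an algebraic variety over an algebraically closed field $K$, identified with its set of $K$-points. We write $CA_{alg}(G,X,K)$ for the set of cellular automata on $X^G$ for which $\mu$ can be chosen to be a morphism.

Capobianco, Kari and Taati \cite{ckt} conjectured that post-surjective automata with finite alphabet are pre-injective. They proved this dual form of Gottschalk's conjecture for sofic groups. Again for sofic groups, Bartholdi \cite{bartholdi} treated linear automata, and Phung \cite{phung} obtained the following extension.

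\begin{theorem}[Phung]\label{t:phung}
Let $G$ be sofic, $K$ uncountable, $X$ an algebraic group, and $\mu$ a homomorphism of algebraic groups. If $\tau$ is post-surjective, then it is weakly pre-injective.
\end{theorem}

Here \emph{weakly pre-injective} means both $(*)$- and $(**)$-pre-injective in the sense of \cite{cscp-goe} (see Definition~\ref{d:weak}). For finite alphabets, this is ordinary pre-injectivity. In positive dimension some weakening is necessary, as the map $x\mapsto x^2$ shows.

The recent counter-examples to Kaplansky's direct finiteness conjecture \cite{openai,blmm} also disprove the dual conjecture, so soficity cannot simply be deleted from Theorem~\ref{t:phung} (see Example~\ref{ex:sharp}). Our first result removes all assumptions on $G$ for two large classes of alphabets, and it requires no group structure on $X$. We say that $\tau$ is \emph{pre-finite} if it is finite-to-one on every set of configurations that are prescribed outside a fixed finite subset of $G$.

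\begin{theoremletter}\label{t:A}
Let $G$ be a group and let $X$ be a variety over an uncountable algebraically closed field $K$. Every post-surjective $\tau\in CA_{alg}(G,X,K)$ is weakly pre-injective in each of the following cases:
\begin{enumerate}[\rm (i)]
\item $X$ is irreducible and $K$ has characteristic zero;
\item $X$ is irreducible, smooth and projective;
\item $G$ is sofic.
\end{enumerate}
In case {\rm (ii)}, $\tau$ is moreover pre-finite.
\end{theoremletter}

In case (i) we prove more: the input at a site is an algebraic function of finitely many output values (Theorem~\ref{t:algebraic}). Irreducibility is needed in (i) and (ii), and (i) fails for the affine line in every positive characteristic.

The Garden of Eden theorem of Moore and Myhill, extended to amenable groups in \cite{cms}, says that pre-injectivity and surjectivity are equivalent for finite alphabets. Gromov \cite[8.J]{gromov} asked whether pre-injectivity still implies surjectivity in the algebraic setting, and noted that a converse needs modified definitions. Over amenable groups, there are positive answers for linear automata \cite{csc-linear}, for complete irreducible varieties \cite{cscp-goe}, and for homomorphisms of algebraic groups \cite{phung}. We first give a two-sided statement for all smooth irreducible alphabets. For finite $E\subset G$, let $\tau_E\colon X^{EM}\to X^E$ be the morphism induced by $\tau$.

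\begin{theoremletter}\label{t:B}
Let $G$ be amenable and let $X$ be smooth and irreducible. Then $\tau\in CA_{alg}(G,X,K)$ is pre-finite if and only if every $\tau_E$ is flat. In particular, if $\tau$ is pre-injective, then every $\tau_E$ is open.
\end{theoremletter}

In the three cases cited above, the image of $\tau_E$ is automatically closed. This is no longer so for nonlinear polynomial maps, and a dimension count cannot exclude a missing set of positive codimension. We overcome this difficulty for the following class.

Let $X=V_1\oplus\dots\oplus V_r$ be a finite-dimensional vector space; we call the $V_j$ \emph{tracks}. A polynomial automaton is \emph{stepwise quadratic} if, for each $j$, the $j$-th component of $\mu$ involves only the tracks $1,\dots,j$ and has degree at most $2$ in the variables of track $j$. The degree in the earlier tracks is unrestricted. The case $r=1$ consists of all automata of degree at most $2$. We call $\tau$ a \emph{submersion} if the differential of every $\tau_E$ is surjective at every point.

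\begin{theoremletter}\label{t:C}
Let $G$ be amenable and let $K$ be an uncountable algebraically closed field of characteristic other than $2$. For a stepwise quadratic automaton $\tau$, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item $\tau$ is pre-injective;
\item $\tau$ is a submersion;
\item $\tau$ is a surjective submersion.
\end{enumerate}
\end{theoremletter}

For $r=1$ and trivial $G$, the implication (b)$\implies$(a) is the injectivity statement in Wang's theorem \cite{wang} on the Jacobian problem in degree two. For every non-amenable group, the equivalence fails already for linear automata \cite{bartholdi}. We do not settle Gromov's question for arbitrary polynomial automata on $\C^n$. Proposition~\ref{p:cubic} shows that degree three already contains that whole problem.

Section~\ref{s:prelim} collects the general tools. Weak pre-injectivity and uniform post-surjectivity are the subjects of Sections~\ref{s:weak} and~\ref{s:uniform}. Theorems~\ref{t:A}, \ref{t:B} and~\ref{t:C} are proved in Sections~\ref{s:dual}, \ref{s:flat} and~\ref{s:quadratic} respectively.

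\section{Preliminaries}\label{s:prelim}

Throughout, $K$ is algebraically closed. Varieties are nonempty, reduced, separated and of finite type. We enlarge $M$ so that $1\in M=M^{-1}$, and we let $\Gamma$ be the countable subgroup generated by $M$. The automaton acts separately on each left coset of $\Gamma$.

\subsection{Constructible conditions}
Call a subset of $X^I$ a \emph{constructible cylinder} if it is the inverse image of a constructible set under a projection to finitely many coordinates. Over an uncountable algebraically closed field, an inverse sequence of nonempty constructible sets, with transition maps induced by morphisms, has nonempty limit \cite[Lemma~B.2]{cscp-schemes}. We use this in the following form.

\begin{lemma}\label{l:compact}
Let $K$ be uncountable and $I$ countable. Every decreasing sequence of nonempty constructible cylinders in $X^I$ has nonempty intersection. \qed
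\end{lemma}

Applying the lemma on each coset of $\Gamma$, we see that for uncountable $K$, the automaton $\tau$ is surjective as soon as every $\tau_E$ is.

\subsection{Sofic groups and amenable groups}\label{s:sofic}
We refer to \cite{csc-book} for background. Let $G$ be sofic, let $R\subset G$ be finite, and let $\varepsilon>0$. Then there are a nonempty finite set $V$, permutations $v\mapsto v\cdot g$ of $V$ for $g\in G$, and a subset $V'\subset V$ with $|V'|\ge(1-\varepsilon)|V|$ such that, for all $v\in V'$,
\begin{equation}\label{e:sofic}
\begin{gathered}
v\cdot1=v,\qquad (v\cdot g)\cdot h=v\cdot(gh)\quad(g,h\in R),\\
g\mapsto v\cdot g\ \text{ is injective on }R.
\end{gathered}
\end{equation}

Amenability enters only through a standard packing estimate.

\begin{lemma}\label{l:packing}
Let $G$ be amenable, let $D\subset G$ be finite with $1\in D$, and let $c\ge0$. There are finite sets $F,T\subset G$ such that the sets $tD$, $t\in T$, are pairwise disjoint subsets of $F$ and
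\[
|T|>c\,|FM\setminus F|.
\]
\end{lemma}

\begin{proof}
Choose a nonempty finite $F$ with $|Fg\setminus F|\le\varepsilon|F|$ for all $g\in D\cup M$. The set $F_0=\{t\in F: tD\subset F\}$ has at least $(1-\varepsilon|D|)|F|$ elements. Let $T\subset F_0$ be maximal such that the sets $tD$ are disjoint. Then $F_0\subset TDD^{-1}$, so $|T|\ge(1-\varepsilon|D|)|F|/|D|^2$. As $|FM\setminus F|\le\varepsilon|M||F|$, any sufficiently small $\varepsilon$ works.
\end{proof}

\subsection{Direct finiteness}
Kaplansky \cite[pp.~122--123]{kaplansky} showed that matrix rings over $k[G]$ are directly finite for every group $G$ and every field $k$ of characteristic zero. Equivalently, every surjective endomorphism of a free $k[G]$-module of finite rank is injective.

We also need a version with unbounded measurable coefficients. It is a form of the Murray--von Neumann finiteness of the group measure space construction, and we include a proof. Let $\Gamma$ act on a probability space $(Z,\nu)$, preserving the measure. A \emph{local matrix} is a family of measurable maps $a_{g,h}\colon Z\to\mathrm{Mat}_n(\C)$, $g,h\in\Gamma$, such that
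\begin{equation}\label{e:equiv}
a_{tg,th}(tz)=a_{g,h}(z)\qquad(t\in\Gamma)
\end{equation}
and such that, for some finite $D\subset\Gamma$, we have $a_{g,h}=0$ unless $g^{-1}h\in D$.

\begin{lemma}\label{l:finite}
If two local matrices satisfy $ab=1$ almost everywhere, then $ba=1$ almost everywhere.
\end{lemma}

\begin{proof}
Put $c=1-ba$, so that $cb=0$. Choose a finite symmetric $D$ that serves for $a$, $b$ and $c$, and set
\[
w(z)=\Big(1+\sum_{g\in D}\big(\|a_{1,g}(z)\|+\|b_{g,1}(z)\|+\|c_{1,g}(z)\|\big)\Big)^{-1}.
\]
Let $W$ be the diagonal local matrix with $W_{g,g}(z)=w(g^{-1}z)I_n$. All blocks of $Wa$, $bW$ and $Wc$ have norm at most $1$. For each $z$, these matrices are therefore bounded operators on $\ell^2(\Gamma,\C^n)$.

Since $(Wa)(bW)=W^2$ is injective, $S=bW$ is injective almost everywhere. Its polar part $u$, the strong limit of $S(S^*S+1/k)^{-1/2}$, is thus an isometry. The blocks of $u$ are measurable and satisfy \eqref{e:equiv}. With Hilbert--Schmidt norms, the invariance of $\nu$ gives
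\[
n=\int\sum_g\|u_{g,1}\|_2^2\,d\nu=\int\sum_g\|u_{1,g^{-1}}\|_2^2\,d\nu=\int\operatorname{tr}(uu^*)_{1,1}\,d\nu.
\]
Hence the $(1,1)$-block of the projection $1-uu^*$ vanishes almost everywhere. By \eqref{e:equiv}, so do all its diagonal blocks, and therefore $uu^*=1$. Thus $S$ has dense range. From $(Wc)S=0$ we obtain $Wc=0$, and then $c=0$.
\end{proof}

\section{Weak pre-injectivity}\label{s:weak}

Let $\Omega\subset G$ be finite and let $p\in X^G$. Define a morphism
\[
\tau_{\Omega,p}\colon X^\Omega\to X^{\Omega M}
\]
by extending a pattern by $p$ outside $\Omega$, applying $\tau$, and restricting to $\Omega M$. The output outside $\Omega M$ does not depend on the pattern, and $\tau_{\Omega,p}$ depends only on $p|_{\Omega M^2\setminus\Omega}$. Thus $\tau$ is pre-injective (resp.\ pre-finite) exactly when every $\tau_{\Omega,p}$ is injective (resp.\ has finite fibres). The next two conditions come from \cite[Definition~6.1]{cscp-goe}.

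\begin{definition}\label{d:weak}
The automaton $\tau$ is \emph{weakly pre-injective} if it satisfies both of the following.
\begin{itemize}
\item[$(*)$] There are no finite $\Omega$ and closed $H\subsetneq X^\Omega$ with $\tau_{\Omega,p}(H)=\tau_{\Omega,p}(X^\Omega)$ for all $p$.
\item[$(**)$] For each finite $\Omega$, some $p$ satisfies $\dim\tau_{\Omega,p}(X^\Omega)=\dim X^\Omega$.
\end{itemize}
\end{definition}

For homomorphisms of algebraic groups, changing $p$ only translates $\tau_{\Omega,p}$, and one recovers the conditions $(\bullet)$ and $(\bullet\bullet)$ of \cite{phung}. For finite $X$, condition $(*)$ is pre-injectivity \cite[Example~8.1]{cscp-goe}. Pre-finite automata satisfy $(**)$. If $X$ is irreducible, then $(**)$ implies $(*)$, because proper closed subsets of $X^\Omega$ have smaller dimension.

For reducible alphabets, we count dimensions and components together. Given a variety $Y$, put
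\[
P_Y(t)=\sum_C t^{\dim C},
\]
where $C$ runs over the irreducible components of $Y$. Then $P_{Y\times Y'}=P_YP_{Y'}$.

\begin{lemma}\label{l:components}
\begin{enumerate}[\rm (i)]
\item If there is a surjective morphism $Y\to Y'$, then $P_{Y'}(t)\le P_Y(t)$ for all $t\ge1$.
\item If $H\subsetneq Y$ is closed and nonempty, then $P_H(t)<P_Y(t)$ for all large $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Each component of $Y'$ is the closure of the image of a component of $Y$, whose dimension is at least as large. Distinct components of $Y'$ come from distinct components of $Y$.

(ii) Let $d$ be the largest dimension of a component of $Y$ not contained in $H$. A component of $H$ that is not a component of $Y$ is properly contained in such a component, so its dimension is less than $d$. Hence $P_Y-P_H$ has degree $d$ and positive leading coefficient.
\end{proof}

\section{Uniform post-surjectivity}\label{s:uniform}

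The following lemma is due to \cite{ckt} for finite alphabets and to \cite{phung} for algebraic groups. We use the constructibility argument of \cite{phung}, letting the ambient configuration vary as well.

\begin{lemma}\label{l:uniform}
Let $K$ be uncountable and let $\tau\in CA_{alg}(G,X,K)$ be post-surjective. There is a finite $E\subset\Gamma$ containing $1$ with the following property. For all $x\in X^G$ and $a\in X$, some $x'\in X^G$ satisfies
\begin{equation}\label{e:correct}
x'=x\text{ outside }E,\qquad\tau(x')=\tau(x)\text{ outside }\{1\},\qquad\tau(x')(1)=a.
\end{equation}
\end{lemma}

\begin{proof}
Let $(E_k)$ be an increasing sequence of finite sets containing $1$ with union $\Gamma$. Let $C_k\subset X^\Gamma\times X$ consist of the pairs $(x|_\Gamma,a)$ for which \eqref{e:correct} can be solved with $E=E_k$. This condition involves only $a$ and $x|_{E_kM^2}$, so $C_k$ is a constructible cylinder by Chevalley's theorem.

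Given $(x,a)$, post-surjectivity provides an $x'$ asymptotic to $x$ with the required image. Resetting $x'$ to $x$ outside $\Gamma$ does not change that image. Hence the increasing sets $C_k$ cover $X^\Gamma\times X$. By Lemma~\ref{l:compact}, one of their complements is empty.
\end{proof}

\section{Dual surjunctivity for $CA_{alg}$}\label{s:dual}

In the next three subsections, $K$ is uncountable, $\tau$ is post-surjective, $n=\dim X$, and $E$ is given by Lemma~\ref{l:uniform}.

\subsection{Irreducible alphabets in characteristic zero}
Assume that $X$ is irreducible and that $\operatorname{char}K=0$. Choose a transcendence basis $f_1,\dots,f_n$ of $K(X)$ consisting of functions regular on a dense open set $U$. For $g\in G$ and $1\le i\le n$, put
\[
\xi_{g,i}(x)=f_i(x(g)),\qquad\eta_{g,i}(x)=f_i(\tau(x)(g)).
\]
Since $\mu$ is surjective, these are rational functions of finitely many coordinates of $x$.

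\begin{theorem}\label{t:algebraic}
Each $\xi_{g,i}$ is algebraic over $K(\eta_{h,j}: h\in gE^{-1},\ 1\le j\le n)$.
\end{theorem}

\begin{proof}
By equivariance we may take $g=1$ and work over $\Gamma$. Let $L$ be the union of the fields $K(X^\Omega)$ over all finite $\Omega\subset\Gamma$. The $\xi_{g,i}$ with $g\in\Gamma$ form a transcendence basis of $L$. The group $\Gamma$ acts on $L$, with $t\xi_{g,i}=\xi_{tg,i}$ and $t\eta_{g,i}=\eta_{tg,i}$.

Let $L_0$ be the field generated over $K$ by the $\xi_{g,i}$ with $g\in\Gamma\setminus E$ and the $\eta_{g,i}$ with $g\in\Gamma\setminus\{1\}$. We claim that $\eta_{1,1},\dots,\eta_{1,n}$ are algebraically independent over $L_0$. Consider a relation
\[
\sum_\alpha c_\alpha\,\eta_{1,1}^{\alpha_1}\cdots\eta_{1,n}^{\alpha_n}=0,
\]
where the $c_\alpha$ are polynomials in finitely many of the generators of $L_0$. Take any $x$ for which all the values $x(g)$ and $\tau(x)(g)$ occurring in these generators lie in $U$. This is a dense open condition. For $a\in U$, the configuration $x'$ of \eqref{e:correct} gives these generators the same values as $x$ does. Evaluating the relation at $x'$ yields
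\[
\sum_\alpha c_\alpha(x)f_1(a)^{\alpha_1}\cdots f_n(a)^{\alpha_n}=0\qquad\text{for all }a\in U.
\]
Thus every $c_\alpha(x)$ vanishes, so every $c_\alpha$ is zero. This proves the claim.

As the characteristic is zero, there are $L_0$-derivations $D_1,\dots,D_n$ of $L$ with $D_j\eta_{1,i}=\delta_{ij}$. Put $D_{h,j}=hD_jh^{-1}$, and define blocks with entries in $L$ by
\[
J_{g,h}=\Big(\frac{\partial\eta_{g,i}}{\partial\xi_{h,j}}\Big)_{i,j},\qquad B_{g,h}=\big(D_{h,j}\xi_{g,i}\big)_{i,j}.
\]
Then $J_{g,h}=0$ unless $h\in gM$, and $B_{g,h}=0$ unless $g\in hE$. Both families satisfy \eqref{e:equiv}. Since $D_{h,j}\eta_{g,i}=\delta_{gh}\delta_{ij}$, the chain rule gives $JB=1$.

We now show that $BJ=1$. Up to translation, $J$ and $B$ have finitely many nonzero entries. These entries and $X$ are defined over a countable algebraically closed subfield of $K$, which we embed in $\C$. The entries then become rational functions on powers of an irreducible complex variety $X_\C$. Put normalized Lebesgue measure on a small coordinate ball in the smooth locus of $X_\C$, and let $\nu$ be the product measure on $X_\C^\Gamma$. Proper Zariski closed subsets of finite powers of $X_\C$ are null. After removing an invariant null set, $J$ and $B$ are therefore local matrices. Lemma~\ref{l:finite} gives $BJ=1$ almost everywhere, and hence as an identity of rational functions.

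Consequently, in the module of K\"ahler differentials of $L$ over $K$,
\[
d\xi_{1,i}=\sum_{h\in E^{-1}}\sum_{j=1}^n(B_{1,h})_{ij}\,d\eta_{h,j}.
\]
So every $K$-derivation of $L$ that kills the $\eta_{h,j}$ with $h\in E^{-1}$ also kills $\xi_{1,i}$. In characteristic zero, this means that $\xi_{1,i}$ is algebraic over the field they generate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}.(i)]
Fix a finite $\Omega\subset G$, put $N=\Omega E^{-1}M\cup\Omega M^2$, and consider
\[
\Theta\colon X^N\to X^{N\setminus\Omega}\times X^{\Omega M},\qquad x\mapsto\big(x|_{N\setminus\Omega},\ \tau(x)|_{\Omega M}\big).
\]
Let $L_1\subset K(X^N)$ be the function field of the closure of its image. It contains $K(X^{N\setminus\Omega})$ and the $\eta_{h,j}$ with $h\in\Omega M$. It also contains the $\eta_{h,j}$ with $h\in\Omega E^{-1}\setminus\Omega M$, because then $hM\subset N\setminus\Omega$.

By Theorem~\ref{t:algebraic}, $K(X^N)$ is algebraic over $L_1$. Thus $\Theta$ has a nonempty finite fibre, and this is a fibre of some $\tau_{\Omega,p}$. Since $X^\Omega$ is irreducible, $\dim\tau_{\Omega,p}(X^\Omega)=\dim X^\Omega$. This proves $(**)$, and $(*)$ follows.
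\end{proof}

\subsection{Smooth projective alphabets}
In this case we replace the Jacobian by the action on $\ell$-adic homology, whose coefficients have characteristic zero for any $K$. Fix a prime $\ell\ne\operatorname{char}K$. For a projective variety $Y$, let $H_i(Y)$ be the dual of the \'etale cohomology group $H^i(Y,\Q_\ell)$. We use the K\"unneth formula, the trace map and Poincar\'e duality \cite[Chapter~VI]{milne}.

\begin{proof}[Proof of Theorem~\ref{t:A}.(ii)]
For finite $\Omega\subset\Omega'$, embed $X^\Omega$ in $X^{\Omega'}$ by fixing the new coordinates. Since $X$ is connected, the K\"unneth formula shows that the induced map on homology is injective and independent of the values chosen. Put $\HH_i=\varinjlim_\Omega H_i(X^\Omega)$.

The morphism $\tau_{\Omega,p}$ is such an embedding $X^\Omega\to X^{\Omega M^2}$ followed by $\tau_{\Omega M}$. Its action on homology is therefore independent of $p$, and we obtain $G$-equivariant maps $\tau_*\colon\HH_i\to\HH_i$. They commute with the dual $\Delta\colon\HH_2\to\HH_1\otimes\HH_1$ of the cup product.

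Let $\PP=\ker\Delta$, and let $\PP_X\subset H_2(X)$ be the corresponding kernel for $X$. By K\"unneth, the quotient of $H^2(X^\Omega)$ by products of classes of degree one is the direct sum of the corresponding quotients for the factors. Hence
\[
\HH_1=\bigoplus_{g\in G}H_1(X),\qquad\PP=\bigoplus_{g\in G}\PP_X,
\]
and both are free $\Q_\ell[G]$-modules of finite rank.

Fix $p\in X^G$. Let $Y\subset X^E$ be the closed set of patterns $u$ such that $\tau_{E,p}(u)$ agrees with $\tau(p)$ on $EM\setminus\{1\}$. By Lemma~\ref{l:uniform}, the output at $1$ maps $Y$ onto $X$. Choose an irreducible closed $Y'\subset Y$ of dimension $n$ that still maps onto $X$. Pull-back to $Y'$ is nonzero on $H^{2n}(X)$, so it is injective in all degrees by Poincar\'e duality on $X$. Thus $H_i(Y')\to H_i(X)$ is surjective. It follows that $\tau_*\HH_i$ contains the copy of $H_i(X)$ at the site $1$, and by equivariance the copy at every site. In particular,
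\[
\tau_*\HH_1=\HH_1,\qquad\PP\subset\tau_*\HH_2.
\]

By Kaplansky's theorem, $\tau_*$ is injective on $\HH_1$. The identity $\Delta\tau_*=(\tau_*\otimes\tau_*)\Delta$ now gives $\tau_*^{-1}(\PP)=\PP$. So $\tau_*$ maps $\PP$ onto itself, and its kernel on $\HH_2$ lies in $\PP$. A second application of Kaplansky's theorem shows that this kernel is zero.

An infinite fibre of $\tau_{\Omega,p}$ would contain an irreducible projective curve. The class of this curve is killed by $\tau_*$, yet it is nonzero because it pairs nontrivially with an ample class. Hence $\tau$ is pre-finite, and therefore weakly pre-injective.
\end{proof}

\subsection{Arbitrary alphabets over sofic groups}
As in \cite{ckt,phung}, we transfer $\tau$ to a sofic approximation. Lemma~\ref{l:components} then takes the place of the group structure.

\begin{proof}[Proof of Theorem~\ref{t:A}.(iii)]
Suppose that a finite set $\Omega$ violates $(*)$ or $(**)$. Choose a finite symmetric $R\supset(E\cup\Omega)M^2$. Given $\varepsilon>0$, take $V'\subset V$ as in Section~\ref{s:sofic} and define
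\[
\Phi\colon X^V\to X^{V'},\qquad\Phi(z)(v)=\mu\big((z(v\cdot m))_{m\in M}\big).
\]
For $v\in V'$, let $z_v\in X^G$ be any configuration with $z_v(g)=z(v\cdot g)$ for $g\in R$. Let $D$ be $E$ or $\Omega$, and let $v,w\in V'$. Then \eqref{e:sofic} gives two facts.
\begin{itemize}
\item If $w=v\cdot g$ with $g\in DM$, then $\Phi(z)(w)=\tau(z_v)(g)$.
\item If $w\notin v\cdot(DM)$, then $\Phi(z)(w)$ does not depend on $z|_{v\cdot D}$. Indeed, $w\cdot m=v\cdot d$ would give $w=v\cdot(dm^{-1})$.
\end{itemize}
With $D=E$, Lemma~\ref{l:uniform} lets us change any one value of $\Phi(z)$ at will while keeping the others. Hence $\Phi$ is surjective.

Let $T\subset V'$ be maximal such that the sets $v\cdot R$, $v\in T$, are disjoint. Each $w\in V'$ satisfies $w\cdot g=v\cdot h$ for some $v\in T$ and $g,h\in R$, so
\begin{equation}\label{e:T}
|T|\ge(1-\varepsilon)|V|/|R|^2.
\end{equation}

\textbf{Case 1}: a closed set $H\subsetneq X^\Omega$ violates $(*)$. By Lemma~\ref{l:components}.(ii), we can fix $t\ge1$, independently of $\varepsilon$, such that
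\[
\theta=P_H(t)/P_X(t)^{|\Omega|}\in(0,1).
\]
For each $v\in T$ in turn, we can replace the pattern of $z$ on $v\cdot\Omega$ by one from $H$ without changing $\Phi(z)$. So $\Phi$ maps a subvariety isomorphic to $H^{|T|}\times X^{|V|-|T||\Omega|}$ onto $X^{V'}$. Lemma~\ref{l:components}.(i) gives $P_X(t)^{|V'|}\le\theta^{|T|}P_X(t)^{|V|}$. By \eqref{e:T},
\[
\theta^{-(1-\varepsilon)/|R|^2}\le P_X(t)^\varepsilon,
\]
which is false for small $\varepsilon$.

\textbf{Case 2}: $\dim\tau_{\Omega,p}(X^\Omega)\le n|\Omega|-1$ for all $p$. Fix the values of $z$ outside $\bigcup_{v\in T}v\cdot\Omega$. By the two facts above, the image under $\Phi$ of the resulting slice has dimension at most $|T|(n|\Omega|-1)$. The slices are parametrized by a variety of dimension $n(|V|-|T||\Omega|)$. Hence
\[
n|V'|=\dim\Phi(X^V)\le n|V|-|T|.
\]
By \eqref{e:T}, we get $(1-\varepsilon)/|R|^2\le n\varepsilon$, which is again false for small $\varepsilon$.
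\end{proof}

\subsection{Counter-examples}

\begin{example}\label{ex:sharp}
Let $K$ have positive characteristic. By \cite{openai} in characteristic two and \cite[Theorem~1]{blmm} otherwise, there are a group $G$, a finite field $k\subset K$ and elements $a,b\in k[G]$ with $ab=1\ne ba$. Let $\tau(x)=xb$ be right convolution on $K^G$. If $y$ is asymptotic to $xb$, then $x+(y-xb)a$ is a preimage of $y$ asymptotic to $x$. So $\tau$ is post-surjective.

However, $\tau$ kills the nonzero element $v=1-ba$. If $\Omega$ is the support of $v$, then every $\tau_{\Omega,p}$ is invariant under translation by $Kv$. Both $(*)$ and $(**)$ fail. Thus Theorem~\ref{t:A}.(i) needs characteristic zero, and Theorem~\ref{t:A}.(ii) fails for the affine line.

The restriction of $\tau$ to $k^G$ is likewise post-surjective and not pre-injective. A finite set is a smooth projective variety over any field, so irreducibility is needed in both statements.
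\end{example}

\begin{example}
The map $(a,b)\mapsto(a^2-a,ab)$ of $K^2$ is surjective, since $a^2-a=c$ always has a nonzero root. It contracts the line $a=0$. Applied at every site, it gives a post-surjective automaton that is not pre-finite. So the last assertion of Theorem~\ref{t:A} does not extend to case (i).
\end{example}

\section{Flatness in $CA_{alg}$}\label{s:flat}

We apply the mean dimension argument of \cite{gromov,cscp-goe} to individual fibres instead of the image. After a translation, the nonempty finite sets $E$ and $\Omega$ below may be assumed to contain $1$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $n=\dim X$. Every component of a fibre of $\tau_E$ has dimension at least $n|EM\setminus E|$. Since source and target are smooth and irreducible, $\tau_E$ is flat exactly when equality always holds \cite[Theorems~15.1 and~23.1]{matsumura}.

Suppose that $\tau$ is pre-finite and that the fibre of $\tau_E$ over $w$ has dimension greater than $n|EM\setminus E|$. Take $F,T$ from Lemma~\ref{l:packing} with $D=EM$ and $c=n$. Let $Z\subset X^F$ consist of the patterns whose output on $tE$ is $tw$ for every $t\in T$. The sets $tEM$ are disjoint, so
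\[
\dim Z\ge n|F|-n|T||E|+|T|.
\]
For any $p$, the morphism $\tau_{F,p}$ maps $Z$ with finite fibres into a subvariety of dimension $n|FM|-n|T||E|$. Hence $|T|\le n|FM\setminus F|$, a contradiction.

Conversely, suppose that some $\tau_{\Omega,p}$ has a fibre $C$ of positive dimension. Take $F,T$ from Lemma~\ref{l:packing} with $D=\Omega M^2$ and $c=n$. Choose $q\in X^G$ agreeing with $tp$ on $tD$ for each $t\in T$. All configurations that equal $q$ outside $T\Omega$ and carry a pattern from $tC$ on each $t\Omega$ have the same image. So $\tau_F$ has a fibre of dimension at least $|T|>n|FM\setminus F|$, and it is not flat.

The last assertion holds because flat morphisms of varieties are open.
\end{proof}

We also need the linear Garden of Eden theorem \cite{csc-linear} with variable coefficients. Let $A$ be a set and let $V$ be a vector space of finite dimension $n$. Given maps $\lambda_m\colon A^M\to\operatorname{End}(V)$ for $m\in M$, define for each $x\in A^G$ an operator on $V^G$ by
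\[
(L_xv)(g)=\sum_{m\in M}\lambda_m\big((g^{-1}x)|_M\big)\,v(gm).
\]

\begin{lemma}\label{l:linear}
If $G$ is amenable, the following are equivalent:
\begin{enumerate}[\rm (a)]
\item every $L_x$ is injective on finitely supported configurations;
\item for all $x$ and all finite $E$, the induced map $L_{x,E}\colon V^{EM}\to V^E$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
In both directions we take $F,T$ from Lemma~\ref{l:packing} with $c=n$, and choose $x^*$ agreeing with $tx$ on $tD$ for each $t\in T$.

If $L_{x,E}$ is not surjective, use $D=EM$. Then $L_{x^*}$ maps the configurations supported in $F$ into a subspace of $V^{FM}$ of dimension at most $n|FM|-|T|<n|F|$. So (a) fails.

If $L_xv=0$ for a nonzero $v$ with finite support $\Omega$, use $D=\Omega M^2$. The translates $tv$, $t\in T$, are linearly independent and are killed by $L_{x^*}$. The kernel of $L_{x^*,F}$ therefore has dimension greater than $n|FM\setminus F|$. So (b) fails.
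\end{proof}

\section{Myhill and Moore properties of quadratic automata}\label{s:quadratic}

Assume that $\operatorname{char}K\ne2$. A polynomial map $f$ of degree at most $2$ satisfies
\begin{equation}\label{e:midpoint}
f(x+v)-f(x-v)=2\,df_x(v).
\end{equation}
This identity gives the usual short proof of Wang's theorem (see \cite{bcw}). We use it for maps between spaces of different dimensions, where it counts the pairs of points with the same image.

\subsection{Quadratic submersions}
The next proof uses reduction to finite fields, as in the Ax--Grothendieck theorem. Related criteria for quadratic functions over finite fields to be balanced are well known; see for instance \cite{carlet}.

\begin{lemma}\label{l:quadratic}
Let $f\colon K^N\to K^e$ have degree at most $2$. If $df_x$ is surjective for every $x$, then $f$ is surjective.
\end{lemma}

\begin{proof}
Suppose that $y$ is not in the image. By the Nullstellensatz, $1$ is a polynomial combination of the $f_i-y_i$, and also of the $e\times e$ minors of the Jacobian matrix. Let $R\subset K$ be the ring generated by $1/2$, the $y_i$, the coefficients of $f$, and the coefficients in these two identities. The quotient of $R$ by a maximal ideal is a finite field $\mathbb F_q$ with $q$ odd. Both identities persist in this quotient. So the reduction $\bar f\colon\mathbb F_q^N\to\mathbb F_q^e$ omits a value and has surjective differential everywhere.

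Put $N_w=|\bar f^{-1}(w)|$, so that $\sum_wN_w=q^N$. Each pair of points can be written uniquely as $(x+v,x-v)$. By \eqref{e:midpoint},
\[
\sum_wN_w^2=\big|\{(x,v): d\bar f_x(v)=0\}\big|=q^{2N-e}.
\]
It follows that
\[
\sum_{w\in\mathbb F_q^e}\big(N_w-q^{N-e}\big)^2=q^{2N-e}-2q^{2N-e}+q^{2N-e}=0.
\]
Every fibre of $\bar f$ thus has $q^{N-e}$ points, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{t:C}}
Write $\tau=(\tau^1,\dots,\tau^r)$ according to the tracks. Let $L^j_x\colon V_j^G\to V_j^G$ be the partial differential of $\tau^j$ at $x$ with respect to track $j$. This is a family of the kind considered in Lemma~\ref{l:linear}. By \eqref{e:midpoint},
\begin{equation}\label{e:track}
\tau^j(x+v)-\tau^j(x-v)=2L^j_xv\qquad(v\in V_j^G).
\end{equation}
We compare (a), (b) and (c) with a fourth condition:
\begin{itemize}
\item[(d)] for all $j$ and $x$, the operator $L^j_x$ is injective on finitely supported configurations.
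\end{itemize}

(d)$\implies$(a). Let $x\ne x'$ be asymptotic, and let $j$ be the first track on which they differ. Put $m=(x+x')/2$, and let $v\ne0$ be the $j$-th track of $(x-x')/2$. Since $\tau^j$ does not involve later tracks, \eqref{e:track} gives $\tau^j(x)-\tau^j(x')=2L^j_mv\ne0$.

(a)$\implies$(d). Suppose that $L^j_xv=0$, where $v\ne0$ has finite support $\Omega\ni1$. Take $F,T$ from Lemma~\ref{l:packing} with $D=\Omega M^2$ and $c=\dim X$. Choose $x^*$ agreeing with $tx$ on $tD$ for each $t\in T$. For every $s\in K^T$, the configuration $v_s=\sum_{t\in T}s_t\,(tv)$ is supported in $F$ and is killed by $L^j_{x^*}$.

Let $U=V_{j+1}\oplus\dots\oplus V_r$. For $u\in U^F$, extended by zero, put
\[
\Psi(s,u)=\tau(x^*+v_s+u)-\tau(x^*-v_s).
\]
This difference is supported in $FM$. It vanishes on the tracks before $j$ by triangularity, and on track $j$ by \eqref{e:track}. So $\Psi$ is a morphism $K^T\times U^F\to U^{FM}$, and $\Psi(0,0)=0$. By the choice of $F$ and $T$, the source has larger dimension than the target. The fibre through the origin therefore contains a point $(s,u)\ne(0,0)$. The two corresponding configurations have the same image and differ by the nonzero, finitely supported configuration $2v_s+u$. This contradicts (a).

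(d)$\implies$(c). By Lemma~\ref{l:linear}, every $L^j_{x,E}$ is surjective. These maps are the diagonal blocks of the block triangular differential of $\tau_E$, so $\tau$ is a submersion.

Given $w\in X^E$, we construct a preimage in $X^{EM}$ one track at a time. Once the tracks before $j$ are chosen, the $j$-th component of $\tau_E$ is a map $V_j^{EM}\to V_j^E$ of degree at most $2$ with surjective differential everywhere. By Lemma~\ref{l:quadratic}, it attains the $j$-th track of $w$, and this choice does not affect the earlier output tracks. Thus every $\tau_E$ is surjective. By Lemma~\ref{l:compact}, so is $\tau$.

(c)$\implies$(b) is trivial.

(b)$\implies$(d). The first $j$ tracks define an automaton $\tau^{\le j}$. It is a submersion, since its differential is a quotient of that of $\tau$. By Lemma~\ref{l:linear}, its differential at any point is injective on finitely supported configurations. On $V_j^G$, this differential is $L^j_x$. \qed

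\medskip
Uncountability was used only to pass from the maps $\tau_E$ to $\tau$. Over any algebraically closed field of characteristic other than $2$, the theorem holds if surjectivity in (c) is replaced by surjectivity of every $\tau_E$, that is, by the absence of Garden of Eden patterns.

\subsection{Higher degree}
The degree reduction of Bass, Connell and Wright \cite{bcw} carries over to cellular automata.

\begin{proposition}\label{p:cubic}
Let $\tau\in CA_{alg}(G,K^n,K)$. There are $N\ge n$ and invertible elements $\alpha,\beta$ of $CA_{alg}(G,K^N,K)$ such that $\alpha\circ(\tau\times\mathrm{Id})\circ\beta$ has degree at most $3$.
\end{proposition}

\begin{proof}
Suppose that $\mu$ has degree $d\ge4$. Write a term of degree $d$, say in the first coordinate, as $PQ$ with $\deg P=2$ and $\deg Q=d-2$. Regard $P$ and $Q$ as local rules, add two scalar tracks, and put
\[
\beta(x,u,v)=\big(x,\,u+P(x),\,v+Q(x)\big),\qquad\alpha(y,u,v)=(y-uv\,e_1,\,u,\,v),
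\]
where $uv$ is the sitewise product and $e_1$ is the first basis vector. Both automata have polynomial inverses. In $\alpha\circ(\tau\times\mathrm{Id})\circ\beta$, the term $PQ$ cancels and all new terms have degree less than $d$. Repeating this step finitely many times proves the proposition.
\end{proof}

These operations do not affect whether an automaton is pre-injective, surjective, or a submersion. Gromov's question for affine spaces over a given group is therefore equivalent to its cubic case. The method above does not reach that case. Indeed, applying Proposition~\ref{p:cubic} to Alp\"oge's non-injective \'etale self-map of $\C^3$ (see \cite[Theorem~3.3]{gao}) shows that the implication (b)$\implies$(a) of Theorem~\ref{t:C} fails in degree three, even for the trivial group.

\end{document}
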